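\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\nb}{\mathcal{N}_B}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A short proof of Oblak's formula for the maximal index of nilpotency in a nilpotent commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parindent=0cm
\parskip=5pt

{\bf Abstract.} \emph{Oblak determined the largest index of nilpotency among the nilpotent matrices that commute with a nilpotent matrix $B$. We derive her formula from the existence of a Jordan basis alone. The upper bound comes from the subspaces $\im B^a\cap\ker B^b$ and a count of the steps of a lattice path, and it is attained by an explicit matrix of zeros and ones. A short supplement extends the proof from characteristic $0$ to all fields.}

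\bigskip

{\small {\bf Math. Subj. Class (2020):} 15A21, 15A27}

\section{Introduction}

Suppose that two nilpotent matrices $A$ and $B$ commute and that the Jordan form of $B$ is known. How large can a Jordan block of $A$ be? Oblak \cite{oblak} answered this question over fields of characteristic $0$. She writes $A$ as a block Toeplitz matrix, normalizes it by a lemma of Basili \cite{basili}, and passes to an acyclic digraph by the Gansner--Saks theorem. She then finds the longest path by induction on the number of blocks, an exchange of subpaths, and an estimate in two cases.

Basili, Iarrobino and Khatami \cite{bik} recast the digraph as a poset attached to a maximal nilpotent subalgebra of the centralizer of $B$, and reproved the formula over algebraically closed fields. (For the contents of \cite{bik} we rely on the account in \cite{ik}.) Iarrobino and Khatami \cite{ik} extended it to infinite fields. The formula is also contained in the description of the whole generic Jordan type of $A$, due to Basili \cite{basili2} and, over any field, to Irving, Ko\v sir and Mastnak \cite{ikm}. These works also start from the structure of the centralizer. See Ko\v sir \cite{kosir} for a survey.

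Our aim is a proof that needs no description of the centralizer, no normal form for $A$, no generic matrices and no rearrangement of paths. It rests on two observations. First, the upper bound requires only that $A$ is nilpotent and preserves the subspaces $\im B^a\cap\ker B^b$. Second, once all block sizes are kept in the picture, including those that do not occur in $B$, all paths have the same number of steps, and a single inequality finds the best one.

Several ingredients are borrowed. The subspaces just mentioned are classical \cite[Ch.~9]{glr}, and the nonzero quotients that we form from them are the simple modules of the centralizer; compare Harima and Watanabe \cite{hw}. Our paths $\cU_p$ correspond to Oblak's $B$-paths, the choice of $p$ in Lemma \ref{lem:path} adapts her choice of a widest $B$-path, and the use of nonnegative entries for the lower bound is hers too. The order $\prec$ is that of the poset in \cite{bik}, and upward and downward edges of this poset are paired in \cite[\S 2.2]{ik}.

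In Section \ref{sec:grid} we arrange a Jordan basis of $B$ in a square grid. The formula is proved in Section \ref{sec:main}. Section \ref{sec:char}, which is not needed for Oblak's theorem, removes the hypothesis on the field. We end with two examples.

\section{The $B$-grid and its paths}\label{sec:grid}

Let $B$ be a nilpotent $n\times n$ matrix over a field $\FF$, and let $\sh(B)=(\mu_1,\ldots,\mu_t)$ list the sizes of its Jordan blocks in nonincreasing order. We write $\nb$ for the set of nilpotent matrices commuting with $B$, $\iota(A)$ for the least $k$ with $A^k=0$, and $\iota(\nb)$ for the maximum of $\iota(A)$ on $\nb$. Put $m=\mu_1$. For $q\ge1$, let $f_q$ be the number of parts of $\sh(B)$ equal to $q$, and let $g_q=f_q+f_{q+1}$.

The \emph{$B$-grid} consists of the \emph{cells} $(a,b)$ with $0\le a\le m$ and $1\le b\le m+1$. The \emph{level} of $(a,b)$ is $a+b$. Fix a Jordan basis
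$$E=\{B^av_i;\ 1\le i\le t,\ 0\le a<\mu_i\},\qquad B^{\mu_i}v_i=0,$$
and place $B^av_i$ in the cell $(a,\mu_i-a)$. Every cell of level $q$ then holds exactly $f_q$ vectors, one from each Jordan chain of length $q$.

A \emph{path} runs from $(0,m+1)$ to $(m,1)$ by $m$ \emph{rises} $(a,b)\to(a+1,b)$ and $m$ \emph{falls} $(a,b)\to(a,b-1)$. A rise increases the level by one and a fall decreases it by one. The \emph{weight} $w(\cP)$ of a path $\cP$ is the number of vectors in its cells.

Suppose that $\cP$ rises $k_q$ times from level $q$ to level $q+1$. As it starts and ends at the same level, it also falls $k_q$ times from $q+1$ to $q$. The cells from which these $2k_q$ steps start hold $k_qg_q$ vectors in all. The last cell of $\cP$ is empty, so
\begin{equation}\label{eq:weight}
 w(\cP)=\sum_{q\ge1}k_qg_q,\qquad\text{where}\qquad \sum_{q\ge1}k_q=m.
\end{equation}

For $1\le p\le m$, let $\cU_p$ be the path that falls straight to level $p$, makes $p-1$ round trips to level $p+1$, and then rises straight to the end. By \eqref{eq:weight}, its weight is
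\begin{equation}\label{eq:up}
 u_p=p\,g_p+\sum_{q=p+1}^{m}g_q=p\,f_p+(p+1)f_{p+1}+2\sum_{q\ge p+2}f_q.
\end{equation}

\begin{example}\label{ex:grid}
For $\sh(B)=(4,3,2^2,1)$ the table gives the number of vectors in each cell. The cells of $\cU_2$ are boxed.
$$\begin{array}{c|ccccc}
b\,\backslash\, a&0&1&2&3&4\\ \hline
5&\boxed{0}&0&0&0&0\\
4&\boxed{1}&0&0&0&0\\
3&\boxed{1}&1&0&0&0\\
2&\boxed{2}&\boxed{1}&1&0&0\\
1&1&\boxed{2}&\boxed{1}&\boxed{1}&\boxed{0}
\end{array}$$
Here $(g_1,\ldots,g_4)=(3,3,2,1)$ and $(u_1,\ldots,u_4)=(9,9,7,4)$.\hfill$\square$
\end{example}

\section{The largest index of nilpotency in $\nb$}\label{sec:main}

We can now state the formula. Put $\mu_0=\mu_1+1$ and $N=\max\{u_1,\ldots,u_m\}$.

\begin{theorem}[Oblak \cite{oblak}]\label{thm:main}
If $\FF$ has characteristic $0$, then
$$\iota(\nb)=N=\max_{0\le i<i+r\le t}\{2i+\mu_{i+1}+\cdots+\mu_{i+r};\ \mu_{i+1}-\mu_{i+r}\le1,\ \mu_i\ne\mu_{i+1}\}.$$
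\end{theorem}

The arXiv version of \cite{oblak} prints the range as $1\le i<t$. The value $i=0$ has to be allowed, as it is in the examples there; see Example \ref{ex:zero}.

We begin by showing that no path has weight greater than $N$.

\begin{lemma}\label{lem:path}
For every path $\cP$ there is a $p\le m$ with $g_p>0$ and $w(\cP)\le u_p$.
\end{lemma}

\begin{proof}
If $w(\cP)=0$, take $p=m$. Otherwise, among the levels from which $\cP$ rises, choose a level $p$ with $g_p$ largest. Then $g_p>0$ by \eqref{eq:weight}, so $p\le m$. To get from level $p$ to its end, $\cP$ must rise from each of the levels $p+1,\ldots,m$. Set aside one rise from each of them. This leaves $p$ rises, each contributing at most $g_p$ to \eqref{eq:weight}. Hence
\begin{equation}\label{eq:bound}
 w(\cP)\le p\,g_p+g_{p+1}+\cdots+g_m=u_p,
\end{equation}
as required.
\end{proof}

\begin{proposition}\label{prop:upper}
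Over any field, $\iota(A)\le N$ for every $A\in\nb$.
\end{proposition}

\begin{proof}
For $a,b\ge0$ let $V_{a,b}=\im B^a\cap\ker B^b$. This subspace is invariant under $A$, and it is spanned by the vectors in the cells $(a',b')$ with $a'\ge a$ and $b'\le b$. So for each cell $(a,b)$ the quotient $V_{a,b}/(V_{a+1,b}+V_{a,b-1})$ has dimension $f_{a+b}$. Since $A$ acts nilpotently on it,
$$A^{f_{a+b}}\,V_{a,b}\subseteq V_{a+1,b}+V_{a,b-1}.$$
If $\iota_{a,b}$ denotes the least $k\ge0$ with $A^kV_{a,b}=0$, this gives
\begin{equation}\label{eq:step}
 \iota_{a,b}\le f_{a+b}+\max\{\iota_{a+1,b},\,\iota_{a,b-1}\}.
\end{equation}
Start at $(0,m+1)$, and until $(m,1)$ is reached, step to a neighbour at which the maximum in \eqref{eq:step} is attained. We can stay inside the grid, because $V_{m+1,b}=V_{a,0}=0$. Now add up \eqref{eq:step} along the resulting path $\cP$. Since $\iota_{0,m+1}=\iota(A)$ and $\iota_{m,1}=0$, we obtain $\iota(A)\le w(\cP)$, and $w(\cP)\le N$ by Lemma \ref{lem:path}.
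\end{proof}

We still need a matrix that reaches this bound.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $e=B^av_i$ and $e'=B^{a'}v_j$ lie in the cells $(a,b)$ and $(a',b')$. Write $e\prec e'$ if $a\le a'$, $b\ge b'$ and, in case the two cells coincide, $i<j$. This is a strict partial order on $E$. Define a matrix $Z$ by
\begin{equation}\label{eq:Z}
 Ze=\sum_{e'\succ e}e'\qquad(e\in E).
\end{equation}
The matrix $B$ kills the vectors with $b=1$, and moves every other basis vector from its cell $(a,b)$ to $(a+1,b-1)$ within the same Jordan chain. If $Be=0$, then $Be'=0$ for all $e'\succ e$. If $Be\ne0$, then every basis vector $\succ Be$ lies in $\im B$, and these vectors are exactly the nonzero $Be'$ with $e'\succ e$. In both cases $ZBe=BZe$.

The coefficient of $e'$ in $Z^ke$ is the number of increasing sequences $e=e_0\prec\cdots\prec e_k=e'$. Hence $Z^n=0$ and $Z\in\nb$. The $u_p$ vectors on $\cU_p$ form an increasing sequence, so in characteristic $0$ we have $Z^{u_p-1}\ne0$ for every $p$. With Proposition \ref{prop:upper}, this proves $\iota(\nb)=N$.

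The second equality is a change of notation. By Lemma \ref{lem:path}, $N=u_p$ for some $p$ with $g_p>0$, and by \eqref{eq:up} this is the term with $i=\sum_{q\ge p+2}f_q$ and $r=g_p$. Conversely, given the term indexed by $(i,r)$, put $p=\max\{\mu_{i+1}-1,1\}$. The parts $\mu_{i+1},\ldots,\mu_{i+r}$ lie in $\{p,p+1\}$, so they are counted in full in \eqref{eq:up}. Each of the $i$ earlier parts exceeds $p$, so it contributes at least $2$. Thus the term is at most $u_p$.
\end{proof}

\section{Fields of positive characteristic}\label{sec:char}

The characteristic was used only to ensure that a positive number of sequences is nonzero in $\FF$. By discarding the short Jordan chains we can make this number equal to $1$. The result also follows from \cite{ikm}.

\begin{proposition}\label{prop:char}
Theorem \ref{thm:main} holds over every field.
\end{proposition}

\begin{proof}
Let $p$ be the largest index with $u_p=N$, and let $E'\subseteq E$ be the union of the Jordan chains of length at least $p$. Define $Z'$ by \eqref{eq:Z} with $e,e'$ restricted to $E'$, and put $Z'=0$ on $E\setminus E'$. This is the matrix $Z$ of a direct summand of $B$, extended by zero, so $Z'\in\nb$. The vectors on $\cU_p$ form an increasing sequence of $N$ elements of $E'$. We show that there is no other. Then $(Z')^{N-1}$ has an entry $1$ in the basis $E$, and we are done.

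Take any such sequence. Join $(0,m+1)$, the cells of the sequence and $(m,1)$ in this order, making on each stretch all the rises before the falls. We get a path $\cP$ that never goes below level $p$. By Lemma \ref{lem:path} its weight is exactly $N$, and the sequence consists of all the vectors on $\cP$.

Among the levels from which $\cP$ rises, let $s$ be the highest one at which $g_s$ is largest. The proof of Lemma \ref{lem:path} gives $s\le m$ and $N\le u_s$. Since $s\ge p$, we have $s=p$. Every rise from a level $q\ne p$ therefore has $g_q<g_p$. Equality holds in \eqref{eq:bound}, so $\cP$ rises $p$ times from level $p$, once from each of $p+1,\ldots,m$, and from no other level. The rises from $p+1,\ldots,m$ are all needed after the last visit to level $p$. So $\cP$ falls straight to level $p$, alternates between $p$ and $p+1$, and rises straight to the end. That is, $\cP=\cU_p$.
\end{proof}

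\section{Examples}

\begin{example}\label{ex:zero}
For $\sh(B)=(4,3^2)$ we find $(u_1,\ldots,u_4)=(6,8,10,4)$. The path $\cU_3$ contains all ten basis vectors, so $Z$ has a single Jordan block. In Theorem \ref{thm:main} the value $10$ is the term with $i=0$ and $r=3$, while the terms with $i\ge1$ are at most $8$.\hfill$\square$
\end{example}

\begin{example}
For $\sh(B)=(3,2,1)$ we find $(u_1,u_2,u_3)=(5,5,3)$. There are two increasing sequences with five elements,
$$v_1\prec v_2\prec v_3\prec Bv_2\prec B^2v_1\qquad\text{and}\qquad v_1\prec v_2\prec Bv_1\prec Bv_2\prec B^2v_1.$$
Thus $Z^4v_1=2B^2v_1$, and $Z^4=0$ in characteristic $2$. The matrix $Z'$ of Proposition \ref{prop:char} leaves out $v_3$ and satisfies $(Z')^4v_1=B^2v_1$ over every field.\hfill$\square$
\end{example}

\begin{thebibliography}{9}

\bibitem{basili}
R.~Basili: \emph{On the irreducibility of commuting varieties of nilpotent matrices}, J. Algebra 268 (2003), 58--80.

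\bibitem{basili2}
R.~Basili: \emph{On the maximum nilpotent orbit intersecting a centralizer in $M(n,K)$}, arXiv:1202.3369.

\bibitem{bik}
R.~Basili, A.~Iarrobino, L.~Khatami: \emph{Commuting nilpotent matrices and Artinian algebras}, J. Commut. Algebra 2 (2010), no. 3, 295--325.

\bibitem{glr}
I.~Gohberg, P.~Lancaster, L.~Rodman: \emph{Invariant Subspaces of Matrices with Applications}, Wiley-Interscience, 1986.

\bibitem{hw}
T.~Harima, J.~Watanabe: \emph{The commutator algebra of a nilpotent matrix and an application to the theory of commutative Artinian algebras}, J. Algebra 319 (2008), 2545--2570; arXiv:1206.6574.

\bibitem{ik}
A.~Iarrobino, L.~Khatami: \emph{Bound on the Jordan type of a generic nilpotent matrix commuting with a given matrix}, J. Algebraic Combin. 38 (2013), 947--972; arXiv:1204.4635.

\bibitem{ikm}
J.~Irving, T.~Ko\v sir, M.~Mastnak: \emph{A proof of the Box Conjecture for commuting pairs of matrices}, arXiv:2403.18574.

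\bibitem{kosir}
T.~Ko\v sir: \emph{Jordan types for pairs of commuting nilpotent matrices: A survey}, arXiv:2606.02026.

\bibitem{oblak}
P.~Oblak: \emph{The upper bound for the index of nilpotency for a matrix commuting with a given nilpotent matrix}, Linear Multilinear Algebra 56 (2008), no. 6, 701--711; arXiv:math/0701561.

\end{thebibliography}

\end{document}
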